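# The integral cohomology of the Benson–Solomon spaces, and Tezuka's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grbić computed the mod 2 cohomology of $B\mathrm{Sol}(q)$ over the Steenrod algebra. The answer is independent of $q$ and agrees with the cohomology of the free loop space of $B\mathrm{DI}(4)$. We determine the integral cohomology ring of $B\mathrm{Sol}(q)$. We then extend the free loop space description, with products and Steenrod operations, to every connected $\ell$-compact group, under an explicit congruence on $q$ whose exponent has the optimal order of growth. For spin groups we show that $q\equiv1 \pmod 8$ suffices and that $q\equiv 1\pmod 4$ does not. In particular, Tezuka's conjecture fails for $\mathrm{Spin}_{17}(5)$.

## 1. Introduction

Let $\ell$ be a prime and let $H^*$ denote cohomology with coefficients in $\mathbb F=\mathbb F_\ell$. For a self-map $\sigma$ of a space $X$, let $X^{h\sigma}$ be the space of paths $\gamma$ with $\gamma(1)=\sigma\gamma(0)$. For $\sigma=1$ this is the free loop space $LX$.

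If $X$ is the classifying space of a connected $\ell$-compact group and $q\in\mathbb Z_\ell^\times$, put $X(q)=X^{h\psi^q}$, where $\psi^q$ is the unstable Adams operation. For $X=BG^\wedge_\ell$ and a prime power $q$, this space has the cohomology of the finite Chevalley group $G(q)$ [Fr]. For $X=B\mathrm{DI}(4)$ it is $B\mathrm{Sol}(q)$.

### Previous results

Grbić [Gr] proved that, for every odd prime power $q$,

$$H^*B\mathrm{Sol}(q)=\frac{\mathbb F_2[u_8,u_{12},u_{14},u_{15},y_7,y_{11},y_{13}]}{(y_{11}^2+u_8y_7^2+u_{15}y_7,\ \ y_{13}^2+u_{12}y_7^2+u_{15}y_{11},\ \ y_7^4+u_{14}y_7^2+u_{15}y_{13})}.\tag{1}$$

Applying $Sq^4,Sq^2,Sq^1$ in turn gives $u_8\mapsto u_{12}\mapsto u_{14}\mapsto u_{15}$ and $y_7\mapsto y_{11}\mapsto y_{13}\mapsto y_7^2$. The operation $Sq^1$ kills all generators except $u_{14}$ and $y_{13}$. She also gave formulas for higher Bocksteins, with one undetermined coefficient $\epsilon$.

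Kaji [Kaj] reproved (1) and showed that it is isomorphic to $H^*LB\mathrm{DI}(4)$ over the Steenrod algebra. So (1) is the analogue for $\mathrm{DI}(4)$ of the following conjecture ([Te]; see also [Kam1, Kam2]).

**Tezuka's conjecture.** If $q\equiv1\pmod\ell$, or $q\equiv 1\pmod 4$ when $\ell=2$, then $H^*BG(q)\cong H^*LBG$ as rings.

Multiplicative isomorphisms are known in many cases where $H^*BG$ is polynomial. At $\ell=2$ these include $G_2$ [KK], $F_4$ and $\mathrm{Spin}(n)$ for $n=7,8,9$ [Kaj], and $SO(n)$ [Kam2]. Without polynomiality, the best general results I know are the following.

- Kameko obtained an isomorphism of *graded vector spaces* for sufficiently divisible powers $q$ [Kam1], and for all spin groups and all odd $q$ [Kam2].
- Grodal and Lahtinen [GL] obtained an isomorphism of *associated graded* algebras for semisimple $\ell$-compact groups when $q$ is close to 1. For simply connected classical groups, among others, they need only $q\equiv1\pmod \ell$. They record the question about the rings themselves as open.

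### New results

Write $\mathbb Z_2$ for the 2-adic integers.

**Theorem A.** Let $q$ be an odd prime power and $k=\nu_2(q^2-1)$. In (1) put $z=(y_7^2+u_{14})y_{13}$. Let $K$ be the differential graded ring
$$K=\mathbb Z_2[a_8,a_{12},a_{28}]\otimes\Lambda(e_7,e_{11},e_{27}),$$
$$de_7=2^{k+1}a_8,\qquad de_{11}=2^ka_{12},\qquad de_{27}=2^{k-1}a_{28}.$$

1. The second Bockstein page of $B\mathrm{Sol}(q)$ is $B_2=\mathbb F_2[u_8,u_{12},u_{14}^2]\otimes\Lambda(y_7,y_{11},z)$. We identify it with $K/2$ by matching generators of equal degree.
2. From this page on, the Bockstein spectral sequence is that of $K$. Its differentials are generated by
$$\beta_{k-1}z=u_{14}^2,\qquad\beta_ky_{11}=u_{12},\qquad\beta_{k+1}y_7=u_8.$$
3. There is an isomorphism of graded rings
$$H^*(B\mathrm{Sol}(q);\mathbb Z_2)\cong H^*(K)\times_{B_2}\ker Sq^1,$$
where $\ker Sq^1$ is taken in (1).

Part 2 removes the parameter $\epsilon$ and corrects two formulas in [Gr]. The class $y_7^2y_{13}+\epsilon u_8^2y_{11}$ used there is not a cycle, since $Sq^1$ sends it to $y_7^4\neq 0$. Also $\beta_k(y_7u_8u_{12})=0$.

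**Theorem B.**

1. Let $X$ be the classifying space of a connected $\ell$-compact group of dimension $d$, and let $\ell^a>d$. If $q\in1+2\ell^{a+2}\mathbb Z_\ell$, then there is an isomorphism of $H^*X$-algebras $H^*X(q)\cong H^*LX$ commuting with all Steenrod operations.
2. Let $G=SU(\ell^b)/\mu_\ell$ with $b\ge3$. Let $q$ be a prime power with $q\equiv1\pmod\ell$ and $q\not\equiv1\pmod{\ell^{b-1}}$. Then $H^*BG(q)$ and $H^*LBG$ are not isomorphic as algebras over the Steenrod algebra.

In part 2 one can take $a=2b$. So no single congruence works in part 1 for all groups, and the exponent is asymptotically optimal up to a factor of 2.

**Theorem C.** Let $\ell=2$, let $n\ge3$, and let $q$ be an odd prime power.

1. Suppose that $q\equiv1\pmod8$, or that $q\equiv-1\pmod 8$ and $n\not\equiv2\pmod4$. Then $H^*B\mathrm{Spin}_n(q)\cong H^*LB\mathrm{Spin}(n)$ as algebras over the Steenrod algebra.
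2. Suppose that $q\equiv\pm3\pmod8$, $n\equiv1\pmod8$ and $n\ge17$. Then these two rings are not isomorphic, even as ungraded rings.

Thus Tezuka's conjecture is false, even for simple simply connected groups. We do not determine the optimal congruence for the exceptional groups, and we make no claim about the pairs $(n,q)$ not listed in Theorem C.

## 2. Proof of Theorem A

Put $X=B\mathrm{DI}(4)$, $Y=B\mathrm{Sol}(q)$ and $H=H^*Y$, and let $\pi\colon Y\to X$ be the projection. We have $H^*X=\mathbb F_2[u_8,u_{12},u_{14},u_{15}]$.

We use the following standard facts [No, Gr]. The map $\psi^q$ extends the $q$-th power map of the maximal torus $T$, which has rank 3. It acts trivially on $H^*X$, and by $q^s$ on $H^{2s}(X;\mathbb Z_2)\otimes\mathbb Q$. Also $\psi^{-q}\simeq\psi^q$, because the Weyl group contains $-1$.

Write $\beta^{(m)}\colon H^*(-;\mathbb Z/2^m)\to H^{*+1}(-;\mathbb Z_2)$ for the integral Bockstein. A bar denotes reduction mod 2. Put $(m_7,m_{11},m_{27})=(k+1,k,k-1)$, and note that $k\geq3$.

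### 2.1. The second page

The last relation in (1) says that $Sq^1z=0$. The algebra $H$ is free over $H^*X$ on the elements
$$y_7^iy_{11}^j\cdot\{1,\ y_{13},\ y_7^2,\ z\},\qquad i,j\in\{0,1\}.$$
By the Künneth formula, $B_2$ is free over $\mathbb F_2[u_8,u_{12},u_{14}^2]$ on the square-free monomials in $y_7,y_{11},z$.

The image of $Sq^1$ lies in the ideal $(u_{15},y_7^2)$. So there is a ring map
$$B_2\longrightarrow H'=H/(u_{15},y_7^2)=\mathbb F_2[u_8,u_{12},u_{14}]\otimes\Lambda(y_7,y_{11},y_{13}),$$
and it sends $z$ to $u_{14}y_{13}$. It identifies $B_2$ with the span of the monomials whose total exponent in $u_{14},y_{13}$ is even. This proves part 1.

Let $r\colon H\to H'\to B_2$ be the projection onto that span. Put $N=\ker r$ and $Z=\ker Sq^1$. The map $r$ is $Z$-linear and restricts to the quotient map on $Z$. Hence
$$ZN\subset N,\qquad H=Z+N,\qquad Z\cap N=\operatorname{im}Sq^1=Sq^1N.$$
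Since $c\,\beta^{(1)}x=\beta^{(1)}(\bar cx)$, the subgroup $I=\beta^{(1)}N$ is an ideal of $H^*(Y;\mathbb Z_2)$. Reduction mod 2 maps $I$ onto $\operatorname{im}Sq^1$. It is injective on $I$, because $\beta^{(1)}$ kills $Z\cap N=\operatorname{im}Sq^1$. Therefore, as rings,
$$H^*(Y;\mathbb Z_2)\cong \bigl(H^*(Y;\mathbb Z_2)/I\bigr)\times_{B_2}Z.\tag{2}$$

### 2.2. Three classes

**Lemma 2.1.** For $i=7,11,27$ there are classes $e_i\in H^i(Y;\mathbb Z/2^{m_i})$ reducing to $y_7,y_{11},z$, such that the classes $a_{i+1}=\beta^{(m_i)}e_i$ reduce to $u_8,u_{12},u_{14}^2$.

*Proof.* Let $M$ be the mapping torus of $\psi^q$, and let $w\colon H^{*-1}X\to H^*M$ be the map in its Wang sequence. Evaluation $S^1\times Y\to M$, followed by integration over $S^1$, defines the twisted suspension $D\colon H^*M\to H^{*-1}Y$ of [KK]. Both maps exist with any coefficients. The map $D$ is a derivation, commutes up to sign with stable operations, and satisfies $Dw=\pm\pi^*$. On the fibre $\Omega X$ it gives the usual cohomology suspension.

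The $Sq^1$-cohomology of $H^*X$ is $\mathbb F_2[u_8,u_{12},u_{14}^2]$, which is concentrated in even degrees. The image of $Sq^1$ vanishes in even degrees below 30. Hence $u_8,u_{12},u_{14}^2$ lift to classes $a\in H^{2s}(X;\mathbb Z_2)$ with $s=4,6,14$, and these three groups are torsion-free. Thus $(\psi^q)^*a=q^sa$.

Put $\nu=\nu_2(q^s-1)$, which equals $k+1,k,k$ respectively. The cochain complex of $M$ is the homotopy fibre of $(\psi^q)^*-1$. So $a$ mod $2^\nu$ extends to a class $\tilde a\in H^{2s}(M;\mathbb Z/2^\nu)$ for which $\beta^{(\nu)}\tilde a$ is a unit multiple of $w(a)$. Then $\beta^{(\nu)}D\tilde a$ is a unit multiple of $\pi^*a$.

For $s=4,6$ take $e_{2s-1}=D\tilde a$. Its reduction is nonzero on $\Omega X$, so it is the unique nonzero class of its degree.

For $s=14$, the reduction of $\tilde a$ is $\tilde u_{14}^2+w(c)$, where $\tilde u_{14}$ extends $u_{14}$ and $c\in H^{27}X$. This group is spanned by $u_{12}u_{15}=Sq^1(u_{12}u_{14})$, so $c$ has an integral lift. Subtracting $w$ of that lift, we may assume $c=0$.

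Now $D\tilde a$ vanishes mod 2, because $D$ is a derivation. It therefore comes from a class $e\in H^{27}(Y;\mathbb Z/2^{k-1})$, and $\beta^{(k-1)}e=\beta^{(k)}D\tilde a$ reduces to $u_{14}^2$.

Since $k-1\ge2$, we have $\bar e\in Z$. The group $B_2^{27}$ has basis $z$, $u_8u_{12}y_7$, $u_8^2y_{11}$. Subtract from $e$ suitable multiples of $a_8a_{12}e_7$ and $a_8^2e_{11}$, and the reduction of an integral class. This arranges that $\bar e\in\{0,z\}$, and does not change $\beta^{(k-1)}e$ mod 2.

Suppose that $\bar e=0$. Then $e$ comes from coefficients $\mathbb Z/2^{k-2}$, so some integral lift of $u_{14}^2$ is killed by $2^{k-2}$. Choose the sign of $q$ so that $q\equiv1\pmod4$, and restrict along
$$B(\mathbb Z/2^{k-1})^3=BT^{h\psi^q}\to Y.$$
In positive degrees, the integral cohomology of this group is free over $\mathbb Z/2^{k-1}$. So the lift becomes divisible by 2, and $u_{14}^2$ restricts to zero.

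On the other hand, $H^*BT$ is finite over $H^*X$, and $u_{15}$ maps to zero in it. Hence $u_8,u_{12},u_{14}$ are algebraically independent in $H^*BT$, which embeds in $H^*B(\mathbb Z/2^{k-1})^3$. This is a contradiction. So $\bar e=z$, and we take $e_{27}=e$. ∎

**Lemma 2.2.** Each $e_i^2$ is the reduction mod $2^{m_i}$ of an element of $I$.

*Proof.* Represent $e_i$ by an integral cochain $\varepsilon$ with $\delta\varepsilon=2^{m_i}\alpha$. Since $i$ is odd,
$$\tfrac12\delta(\varepsilon\smile_1\varepsilon)=\pm\varepsilon^2\pm2^{m_i-1}(\alpha\smile_1\varepsilon\pm\varepsilon\smile_1\alpha).$$
Mod 2, the bracket is the coboundary of $\alpha\smile_2\varepsilon$. So $e_i^2$ is the reduction of $\beta^{(1)}Sq^{i-1}\bar e_i$. It remains to show that $r(Sq^{i-1}\bar e_i)=0$.

The degrees in question are 13, 21 and 53. In degrees $\equiv1\pmod4$, the ring $B_2$ contains only multiples of $y_7y_{11}z$, which has degree 45. This settles $i=7,11$.

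Let $L\subset H$ be the $H^*X$-span of $D(H^*M)$. It is closed under Steenrod operations. The ring $H^*M$ is generated by $w(1)$, an extension $\tilde u_8$ of $u_8$, and the successive images of $\tilde u_8$ under $Sq^4,Sq^2,Sq^1$. So $L$ is spanned by $1,y_7,y_{11},y_{13},y_7^2$.

Now $z\in L\cdot L$, and hence $Sq^{26}z\in L\cdot L$. Its image in $H'$ therefore has no term divisible by $y_7y_{11}y_{13}$. So $r(Sq^{26}z)=0$. ∎

### 2.3. The additive structure

Choose cochains $\varepsilon_i$ representing $e_i$, with $\delta\varepsilon_i=2^{m_i}\alpha_{i+1}$. Send each monomial of $K$ to the corresponding ordered product
$$(\alpha_8^{j_1}\varepsilon_7^{s_1})(\alpha_{12}^{j_2}\varepsilon_{11}^{s_2})(\alpha_{28}^{j_3}\varepsilon_{27}^{s_3}).$$
This defines a chain map $\phi\colon K\to C^*(Y;\mathbb Z_2)$. Mod 2 it induces a section of $r$.

Write $N=N_0\oplus Sq^1N_0$. For each element of a homogeneous basis of $N_0$, choose an integral cochain $\xi$ lifting it. The pair $\xi,\frac12\delta\xi$ defines a map from the complex $\mathbb Z_2\xrightarrow{2}\mathbb Z_2$ to $C^*(Y;\mathbb Z_2)$. Let $K'$ be the sum of these complexes.

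The map $K\oplus K'\to C^*(Y;\mathbb Z_2)$ is an isomorphism on mod 2 cohomology. All cohomology groups involved are finitely generated over $\mathbb Z_2$, so it is a quasi-isomorphism. This proves part 2. Since $H^*(K')$ maps onto $I$, we also get an additive isomorphism
$$\phi_*\colon H^*(K)\longrightarrow H^*(Y;\mathbb Z_2)/I$$
compatible with the maps to $B_2$.

### 2.4. Products

For $m\in\{k-1,k,k+1\}$, call a monomial of $K$ *$m$-admissible* if every $e_i$ occurring in it has $m_i\ge m$. Such a monomial $x$ defines a mod $2^m$ class both for $K$ and for $Y$, and $\phi_*$ matches the two classes $\beta^{(m)}x$.

The $m$-th Bockstein page of $K$ is spanned by $m$-admissible monomials. Hence the classes $\beta^{(m)}x$ span $H^{>0}(K)$.

Let $x$ be $m$-admissible and $x'$ be $m'$-admissible, with $m'\le m$. Both for $K$ and for $Y$ we have
$$\beta^{(m)}x\cdot\beta^{(m')}x'=(-1)^{|x|+1}\beta^{(m')}\bigl(d_m(x)\,x'\bigr).$$
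Here $d_m$ is $\beta^{(m)}$ reduced mod $2^m$. It is a derivation, with $d_ma_j=0$ and $d_me_i=2^{m_i-m}a_{i+1}$.

Expand the right side using graded commutativity. The two expansions agree, except that for $Y$ there may be extra terms $\beta^{(m')}(e_i^2x'')$. By Lemma 2.2, such a term equals $c\,\beta^{(m')}x''$ with $c\in I$, so it lies in $I$. Thus $\phi_*$ is multiplicative. Together with (2), this proves part 3. ∎

## 3. A criterion for a multiplicative isomorphism

For a space $W$, let $\mathcal D(W)=\operatorname{Fun}(W,D(\mathbb F))$ be the $\infty$-category of local systems of chain complexes. We write $\operatorname{Hom}$ for homotopy classes of maps in it.

For a fibration $E\to W$, let $C(E)\in\mathcal D(W)$ be its fibrewise chains, with augmentation $\varepsilon\colon C(E)\to\mathbb F$. Then
$$H^nE=\operatorname{Hom}(C(E),\mathbb F[n]),\qquad C(E\times_WE')=C(E)\otimes C(E').$$
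Put $S(E)=\operatorname{Hom}(\mathbb F,C(E))$. A section of $E$ defines a class in $S(E)$.

Call $\theta\in S(E)$ **grouplike** if $\varepsilon\theta=1$ and
$$\Delta\theta=\theta^{\otimes\ell}\colon\ \mathbb F\to C(E)^{\otimes\ell}\quad\text{in }\mathcal D(W\times B\mathbb Z/\ell).\tag{3}$$
Here $\Delta$ is the $\ell$-fold diagonal, and $\mathbb Z/\ell$ permutes the factors cyclically. The class of a section is grouplike.

**Lemma 3.1.** Let $X$ be simply connected, and suppose $X^{h\sigma}\to X$ has a grouplike class. Then $H^*X^{h\sigma}\cong H^*LX$ as $H^*X$-algebras over the Steenrod algebra.

*Proof.* Let $\mu\colon LX\times_XX^{h\sigma}\to X^{h\sigma}$ be concatenation, and put
$$\Phi=\mu_*(1\otimes\theta)\colon C(LX)\to C(X^{h\sigma}).$$
The fibres are connected and $\varepsilon\theta=1$, so on each fibre $\theta$ is the class of a point. Concatenation with a fixed path is an equivalence. Hence $\Phi$ is an equivalence, and it induces an $H^*X$-linear isomorphism $\Phi^*$ in cohomology.

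We have $\varepsilon\Phi=\varepsilon$. Since $\mu$ commutes with diagonals, (3) gives $\Delta\Phi=\Phi^{\otimes\ell}\Delta$ equivariantly.

The cup product of $x$ and $y$ is $(x\otimes y\otimes\varepsilon^{\otimes(\ell-2)})\Delta$, so $\Phi^*$ is a ring map. The equivariant composite $x^{\otimes\ell}\Delta\in H^*(E\times B\mathbb Z/\ell)$ is Steenrod's total power of $x\in H^*E$. Up to units, its Künneth components are the $Sq^ix$, or the $P^ix$ and $\beta P^ix$ for odd $\ell$. So $\Phi^*$ commutes with all Steenrod operations. ∎

The use of concatenation comes from [GL]. A class with $\varepsilon\theta=1$ plays the role of their fundamental class. Condition (3) is the additional ingredient.

We need two further remarks.

**Composition.** For $f,g\colon W\to X$, let $P(f,g)\to W$ be the fibration of paths from $f(w)$ to $g(w)$. Put $[f,g]=S(P(f,g))$, so that $S(X^{h\sigma})=[1,\sigma]$. Concatenation gives an associative bilinear product $[f,g]\times[g,h]\to[f,h]$. The constant paths give units $1_f\in[f,f]$.

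By the linear Yoneda lemma, $[f,g]$ is also the set of homotopy classes of $\mathbb F$-linear natural transformations $f^*\to g^*$ between functors $\mathcal D(X)\to\mathcal D(W)$. A path acts by parallel transport. For $\theta\in[1,\sigma]$, condition (3) then says that $\theta$ and its external power $\theta^{\boxtimes\ell}$ induce the same equivariant transformation
$$\Delta^*\longrightarrow\sigma^*\Delta^*=\Delta^*(\sigma^{\times\ell})^*,\qquad\text{where }\Delta\colon X\to X^\ell.\tag{4}$$

**Leray–Hirsch fibrations.** Call $E\to W$ *Leray–Hirsch* if finitely many classes $1=x_0,x_1,\dots,x_s\in H^*E$ restrict to a basis of the cohomology of each fibre. These classes give an equivalence $C(E)\simeq\bigoplus\mathbb F[|x_i|]$. In particular, $\varepsilon$ has a section. Moreover $S(E)\cong\bigoplus H^{|x_i|}W$, compatibly with base change, and a section $s$ of $E$ corresponds to $(s^*x_i)_i$.

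## 4. Proof of Theorem B

**Proposition 4.1.** Let $X$ be simply connected, with $H_i(\Omega X;\mathbb F)=0$ for $i>d$. Let $\tau$ be a pointed self-map of $X$ inducing the identity on $H_*(\Omega X;\mathbb F)$. If $n$ is a power of $\ell$ and $n>\ell d$, then $X^{h\tau^n}\to X$ has a grouplike class.

*Proof.* We find a filtered model for the chains on $\Omega X$ and their diagonal, on which $\tau-1$ strictly raises filtration. We then use $\tau^n-1=(\tau-1)^n$.

*Step 1: pairs.* A *pair* $(A,A')$ consists of two differential graded algebras, an action of $\mathbb Z/\ell$ on $A'$, and equivariant algebra maps
$$A\xrightarrow{\ \Delta\ }A'\xleftarrow{\ \iota\ }A^{\otimes\ell}.$$
The action is trivial on $A$ and cyclic on $A^{\otimes\ell}$. Giving $\iota$ amounts to giving algebra maps $\iota_1,\dots,\iota_\ell\colon A\to A'$ with pairwise commuting images.

Pairs are the algebras over a two-coloured operad in sets. The operations with values in $A$ are those of the associative operad. An operation with values in $A'$ is a word in letters $\Delta(a)$, $\iota_i(a)$ and $g(a')$, where $g\in\mathbb Z/\ell$, using each variable once. Words are taken up to interchanging adjacent letters $\iota_i(a_1),\iota_j(a_2)$ with $i\ne j$.

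These interchanges preserve the order of the letters of each type. Hence the symmetric groups act freely on the operations, and the operad is $\Sigma$-cofibrant.

We also consider pairs in complexes of graded $\mathbb F[t]$-modules. We call this extra grading *weight*, and give $t$ weight $-1$ and homological degree 0. By [WY, Theorem 6.3.1], such pairs form a semi-model category. Its weak equivalences are the quasi-isomorphisms and its fibrations are the surjections. Cofibrant pairs have cofibrant underlying complexes, so they are $t$-torsion-free. We use factorization and lifting only for maps with cofibrant source, where the usual axioms hold.

*Step 2: the Rees construction.* Model $\Omega X$ by the Kan loop group $\Gamma$, with $\tau$ acting as an endomorphism. The normalized chains $A=C_*\Gamma$ and $A'=C_*(\Gamma^\ell)$ form a pair, using the diagonal and the shuffle map. Here $\iota$ is a quasi-isomorphism, and $\tau$ is an endomorphism of the pair.

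For $w\in\mathbb Z$, let $A_{\ge w}\subset A$ consist of the cycles of degree $w$ and all chains of higher degree. Define $A'_{\ge w}$ in the same way. These filtrations respect all the structure. So
$$R=\bigoplus_w R_w,\qquad R_w=(A_{\ge w},A'_{\ge w}),$$
is a $t$-torsion-free pair over $\mathbb F[t]$, with $t$ acting by inclusion. We have $R_0=(A,A')$. Since $n>\ell d$, the piece $R_n$ is acyclic.

There is a natural surjective quasi-isomorphism $R/t\to\mathcal H=(H_*A,H_*A')$, where $H_w$ has weight $w$. By hypothesis, $\tau$ is the identity on $\mathcal H$.

*Step 3: making $\tau$ the identity mod $t$.* Choose an acyclic fibration $Q\to R$ with $Q$ cofibrant, and lift $\tau$ to $\tilde\tau\colon Q\to Q$. Let $\pi\colon Q\to Q/t$ be the projection. Since $Q$ and $R$ are $t$-torsion-free, $Q/t\to\mathcal H$ is an acyclic fibration.

The maps $\pi\tilde\tau$ and $\pi$ agree after composing to $\mathcal H$, so they are left homotopic. Lift a homotopy through the fibration $\pi$, starting at $\tilde\tau$. Its other end is an endomorphism $\tau'\simeq\tilde\tau$ with $\pi\tau'=\pi$.

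Thus the $\mathbb F[t]$-linear map $\tau'-1$ has image in $tQ$. In characteristic $\ell$ it follows that
$$\tau'^n-1=(\tau'-1)^n\quad\text{has image in }t^nQ.$$
The map of pairs $Q_0\to(Q/t^n)_0$ has kernel $t^nQ_n\cong Q_n$, which is acyclic. So it is a quasi-isomorphism, and it coequalizes $\tau'^n$ and $1$. Therefore $\sigma=\tau^n$ is homotopic to the identity of $(A,A')$ in the $\infty$-category of pairs with quasi-isomorphisms inverted.

*Step 4: the grouplike class.* The functor sending a pair to the equivariant diagram $A\to A'\leftarrow A^{\otimes\ell}$ preserves quasi-isomorphisms. Apply it to the homotopy from Step 3, and invert $\iota$. We obtain a homotopy $h\colon1\simeq\sigma$ of algebra maps $A\to A$, together with an equivariant identification of the homotopies $\Delta h$ and $h^{\otimes\ell}\Delta$.

Now $\mathcal D(X)$ is the category of $A$-modules, $\mathcal D(X^\ell)$ is the category of $A^{\otimes\ell}$-modules, and pullback is restriction of scalars. So $h$ gives a natural isomorphism $\theta\colon1\to\sigma^*$, and $h^{\otimes\ell}$ gives $\theta^{\boxtimes\ell}$. The identification above says that they induce the same transformation (4).

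Finally, $\theta$ is the identity on underlying complexes, that is, at the base point. So $\varepsilon\theta=1$, and $\theta$ is grouplike. ∎

**Lemma 4.2.** Let $X$ be the classifying space of a connected $\ell$-compact group, and let $q\equiv1\pmod\ell$. Then $\psi^q$ acts trivially on $H^*\Omega X$.

*Proof.* By the classification [AGMV, AG], $X$ is a product of some $BG^\wedge_\ell$, with $G$ a compact connected Lie group, and exotic factors. An exotic factor is either $B\mathrm{DI}(4)$ or has polynomial $\mathbb Z_\ell$-cohomology on even generators. In both cases its mod $\ell$ cohomology is polynomial with trivial $\psi^q$-action. The cohomology of its loop space is generated by suspensions, so the action there is trivial too.

For $G$, consider the Serre spectral sequence of $T\to G\to G/T$. After completion, $\psi^q$ acts on it. Kac [Kac] proved that $E_3$ is the tensor product of $E_3^{*,0}$ with an exterior algebra on classes in $E_3^{*,1}$. Hence $E_3=E_\infty$, and the ring $H^*G$ is generated by the filtration step $F$ corresponding to rows 0 and 1.

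The ring $H^*(G/T;\mathbb Z_\ell)$ is torsion-free and even, and $\psi^q$ acts by $q^s$ in degree $2s$. So $\psi^q$ acts trivially on $E_2$. Rows 0 and 1 lie in total degrees of opposite parity, so there is no extension problem in $F$. Thus $\psi^q$ acts trivially on $F$, and hence on $H^*G$. ∎

**Proof of Theorem B(1).** Put $n=\ell^{a+1}>\ell d$. The hypothesis gives $q=q_0^n$ with $q_0\in1+2\ell\mathbb Z_\ell$. Apply Lemma 4.2 and Proposition 4.1 to $\tau=\psi^{q_0}$, and then apply Lemma 3.1. ∎

**Proof of Theorem B(2).** Let $\mathbf G=SL_{\ell^b}/\mu_\ell$, with $q$-Frobenius $F$, and let $E=(\mathbb Z/\ell)^{2b}$. For a finite group $\Gamma$, let $c(\Gamma)$ be the number of conjugacy classes of homomorphisms $E\to\Gamma$. By [La], this is the number of maps of unstable algebras $H^*B\Gamma\to H^*BE$. By part 1, it suffices to show that $c(G(q))<c(G(q^m))$ for all sufficiently divisible $m$.

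Fix $\varphi\colon E\to G(q)$, and consider the homomorphisms $E\to G(q)$ that are $\mathbf G$-conjugate to $\varphi$. By the Lang–Steinberg theorem, their $G(q)$-classes correspond to the $F$-twisted conjugacy classes of the finite group $\pi_0C_{\mathbf G}(\varphi)$. The number of these equals the number of $F$-stable ordinary conjugacy classes.

For sufficiently divisible $m$, the map $F^m$ acts trivially on all these finitely many groups. So it is enough to find one $\varphi$ for which $F$ moves a conjugacy class.

Let $\tilde E\subset SL_{\ell^b}(q)$ be the Heisenberg group generated by the cyclic shift and $\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$ in each factor of $(\mathbb F_q^\ell)^{\otimes b}$, where $\zeta$ has order $\ell$. It is absolutely irreducible, and $\tilde E/\mu_\ell\cong E$ has a nondegenerate commutator pairing.

A matrix centralizing $\tilde E$ modulo $\mu_\ell$ defines a character of $E$ by commutators. Some element of $\tilde E$ defines the same character. By Schur's lemma,
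$$C_{\mathbf G}(E)=\tilde E\mu_{\ell^b}/\mu_\ell\cong E\times\mathbb Z/\ell^{b-1}.$$
This group is abelian, and $F$ acts on the second factor by multiplication by $q\not\equiv1\pmod{\ell^{b-1}}$. So $F$ moves a class. ∎

## 5. Proof of Theorem C(1)

By [BMO, Theorem A], the 2-completed classifying space of $G(q)$ depends only on the closed subgroup $\overline{\langle q\rangle}\subset\mathbb Z_2^\times$. If the Weyl group contains $-1$, it depends only on $\overline{\langle-1,q\rangle}$. The latter applies to $\mathrm{Spin}(n)$ when $n\not\equiv2\pmod 4$. So we may assume that $q=q_0^2$ for an odd prime power $q_0$.

Use the quadratic form $\sum x_i^2$. Let $X$ and $\bar X$ be the 2-completed classifying spaces of the discrete groups $\mathrm{Spin}_n(\overline{\mathbb F}_q)$ and $SO_n(\overline{\mathbb F}_q)$. By [FM], they are equivalent to $B\mathrm{Spin}(n)^\wedge_2$ and $BSO(n)^\wedge_2$. Let $\tau$ be the $q_0$-Frobenius. By [Fr], $H^*X^{h\tau^2}\cong H^*B\mathrm{Spin}_n(q)$.

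Let $V\subset SO_n$ be the group of diagonal matrices, and $\tilde V\subset\mathrm{Spin}_n$ its preimage. There is a homotopy pullback square
$$\begin{array}{ccc}B\tilde V&\xrightarrow{\ f\ }&X\\ \downarrow&&\downarrow{\scriptstyle p}\\ BV&\xrightarrow{\ \bar f\ }&\bar X\end{array}$$
whose vertical fibres are $B\mathbb Z/2$. The Frobenius fixes $V$ and $\tilde V$ pointwise. So $\tau f=f$, $\tau\bar f=\bar f$ and $p\tau=\tau p$ hold strictly.

The map $\bar f^*$ identifies $H^*\bar X=\mathbb F_2[w_2,\dots,w_n]$ with $(H^*BV)^{\Sigma_n}$ [Kam2]. The ring $H^*BV$ is free over this subring, so $\bar f$ is Leray–Hirsch by the Eilenberg–Moore spectral sequence. By base change, $f$ is Leray–Hirsch too.

*Step 1: a class on $\bar X$.* This step follows Kameko's idea for $SO(n)$ [Kam2]. Since $\bar f^*$ is injective, $\tau$ acts trivially on the polynomial ring $H^*\bar X$. By the collapse theorem for polynomial cohomology (see [GL, §1]), the fibration $\bar X^{h\tau}\to\bar X$ is Leray–Hirsch. Let $x_i$ be the basis classes.

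The constant paths give a map $s\colon BV\to\bar X^{h\tau}$, which factors through $BSO_n(\mathbb F_{q_0})$. Every permutation of the coordinates of $V$ is induced by conjugation in $SO_n(\mathbb F_{q_0})$. Hence $s^*x_i\in(H^*BV)^{\Sigma_n}=\bar f^*H^*\bar X$. By the last remark of Section 3, there is $\bar\theta\in[1_{\bar X},\tau]$ with $\bar f^*\bar\theta=1_{\bar f}$.

*Step 2: a class on $X$.* For any $\mathcal F\in\mathcal D(X)$, adjunction gives
$$\operatorname{Hom}(\mathbb F,f^*\mathcal F)=\operatorname{Hom}(C(B\tilde V),\mathcal F).$$
The augmentation of $C(B\tilde V)$ has a section. So the pullback map $f^*$ on $\operatorname{Hom}(\mathbb F,\mathcal F)$ has a left inverse $\rho$, natural in $\mathcal F$. The same holds after multiplying the base by $B\mathbb Z/2$. Consequently a class over $X$ is grouplike as soon as its pullback along $f$ is.

Put $\theta=\rho(1_f)\in[1_X,\tau]$. By Step 1 we have $1_{pf}=f^*p^*\bar\theta$. Naturality of $\rho$ then gives
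$$p_*\theta=\rho(1_{pf})=p^*\bar\theta.$$
So the element $u=f^*\theta$ of the ring $[f,f]$ satisfies $p_*(u-1)=0$.

*Step 3: squaring.* Up to fibre homotopy, $p\colon P(f,f)\to P(pf,pf)$ is a double cover. Its transfer gives an exact triangle
$$C(P(pf,pf))\xrightarrow{\ \mathrm{tr}\ }C(P(f,f))\xrightarrow{\ p_*\ }C(P(pf,pf)).$$
Hence $u-1=\mathrm{tr}(x)$ for some $x$. Concatenating with a loop is a map of double covers, so $\mathrm{tr}(x)\,y=\mathrm{tr}(x\cdot p_*y)$ for all $y\in[f,f]$. Taking $y=u-1$ gives $(u-1)^2=0$. In characteristic 2 this says $u^2=1$.

Now consider $\theta\cdot\tau^*\theta\in[1_X,\tau^2]$. Since $\tau f=f$, its pullback along $f$ is $u^2=1_f$, the class of a section. By Step 2 it is grouplike. Lemma 3.1 completes the proof. ∎

## 6. Proof of Theorem C(2)

Let $n=2h+1\equiv1\pmod8$ with $n\ge17$. Put $\eta=0$ if $2$ is a square in $\mathbb F_q$, and $\eta=1$ otherwise. Thus $\eta=1$ exactly when $q\equiv\pm3\pmod8$. By part 1 applied to $q=9$, it suffices to find a ring invariant of $H^*B\mathrm{Spin}_n(q)$ that distinguishes the two values of $\eta$.

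The link between spin groups and doubly even codes goes back to Wood [Wo]. The parity argument with two families of codes is the one used by Günther and Nebe [GN].

### 6.1. The invariant

For a finitely generated commutative $\mathbb F_2$-algebra $R$, form the dual graph of its top-dimensional components. Its vertices are the minimal primes $\mathfrak p$ with $\dim R/\mathfrak p=\dim R$. Two vertices are adjacent when $\dim R/(\mathfrak p+\mathfrak p')=\dim R-1$. Our invariant is the number of triangles in this graph.

Let $R=H^*B\Gamma$ for a finite group $\Gamma$. By Quillen's stratification [Qu], the minimal primes $\mathfrak p_E$ correspond to the conjugacy classes of maximal elementary abelian 2-subgroups $E$, and
$$\dim R/\mathfrak p_E=\operatorname{rk}E,\qquad\dim R/(\mathfrak p_E+\mathfrak p_{E'})=\max_{g\in\Gamma}\operatorname{rk}(E\cap gE'g^{-1}).$$

Let $U=\mathbb F_q^n$ with the form $\sum x_i^2$. Let $\mathrm{sp}\colon O(U)\to\mathbb F_q^\times/\mathbb F_q^{\times2}=\mathbb F_2$ be the spinor norm. Then $\mathrm{Spin}_n(q)$ is a double cover of $\Omega=SO(U)\cap\ker\mathrm{sp}$. Also $\ker\mathrm{sp}=\Omega\times\{\pm1\}$, so conjugacy under $\Omega$ is the same as conjugacy under $\ker\mathrm{sp}$.

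Call $A\subset\Omega$ *good* if its preimage in $\mathrm{Spin}_n(q)$ is elementary abelian. Every maximal elementary abelian 2-subgroup of $\mathrm{Spin}_n(q)$ is such a preimage.

### 6.2. Codes

The words of even weight in $\mathbb F_2^n$ form a nondegenerate quadratic space $\mathcal E$ of dimension $2h$, with form $\mathrm{wt}/2 \bmod 2$. Its totally singular subspaces are the doubly even codes. Call those of dimension $h$ *Lagrangians*. They exist because $n\equiv1\pmod8$; examples appear in §6.4.

We use three standard facts about split quadratic spaces:

- The Lagrangians fall into two families, recorded by $\operatorname{fam}(C)\in\mathbb F_2$.
- A totally singular subspace of dimension $h-1$ lies in exactly one Lagrangian of each family.
- A reflection interchanges the families.

A transposition of coordinates is the reflection in a word of weight 2. So odd permutations interchange the families.

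A *frame* is an ordered orthogonal decomposition of $U$ into lines. Its *type* is the word $c$ marking the lines of nonsquare discriminant. The types that occur are exactly the words of $\mathcal E$, and $O(U)$ is transitive on the frames of each type.

Every elementary abelian 2-subgroup of $SO(U)$ is diagonal in some frame, and so corresponds to a code $C\subset\mathcal E$. The diagonal element given by $x\in\mathcal E$ has spinor norm $x\cdot c$. When this vanishes, its lifts to the spin group have square $(-1)^{\mathrm{wt}(x)/2}$. So the subgroup is good exactly when $C$ is doubly even and orthogonal to $c$.

The largest rank of a good subgroup is therefore $h$. In rank $h$, the code $C$ is Lagrangian and $c\in C^\perp\cap\mathcal E=C$. No word of weight 2 is orthogonal to $C$, so the $n$ coordinate functions on $C$ are distinct. Hence the subgroup determines its frame up to order. The $O(U)$-classes of good subgroups of rank $h$ thus correspond to the $\Sigma_n$-orbits of pairs $(C,c)$ with $C$ Lagrangian and $c\in C$.

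The vertices of our graph are the $\Omega$-classes of good subgroups of rank $h$. Two distinct vertices are adjacent when they have representatives meeting in rank $h-1$. Call a vertex *pure* if $c=0$, and *mixed* otherwise.

### 6.3. The edges

**Mixed vertices.** A mixed subgroup is centralized by the reflection in a nonsquare line of its frame, and this reflection has $\mathrm{sp}=1$. So its $O(U)$-class is a single vertex.

A mixed vertex is therefore adjacent to another vertex exactly when their representatives have $O(U)$-conjugate subgroups of rank $h-1$. An orthogonal representation of $\mathbb F_2^{h-1}$ is determined by the dimensions and discriminants of its eigenspaces. These can be read off from the code and the type. This proves:

**(a)** Adjacency to a mixed vertex depends only on the $\Sigma_n$-orbits of the two pairs $(C,c)$. It is independent of $q$.

**Pure vertices.** Let $A_C$ be the subgroup with Lagrangian code $C$ in the standard frame. Every pure subgroup has the form $gA_Cg^{-1}$ with $g\in O(U)$. Give it the *label*
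$$\mathrm{sp}(g)+\eta\operatorname{fam}(C)\in\mathbb F_2.$$

We check that this is well defined. If $gA_Cg^{-1}=A_{C'}$, then $g$ is a signed permutation matrix. Sign changes have spinor norm 0. A transposition is the reflection in a vector of norm 2, so it has spinor norm $\eta$. Hence $\mathrm{sp}(g)=\eta(\operatorname{fam}C+\operatorname{fam}C')$, as required.

Conjugation by $g$ adds $\mathrm{sp}(g)$ to the label. So the pure vertices are exactly the pairs $([C],\lambda)$, where $[C]$ is a permutation class of Lagrangians and $\lambda\in\mathbb F_2$ is the label.

Call two distinct classes $[C],[C']$ *neighbours* if they have representatives meeting in dimension $h-1$.

**(b)** The vertices $([C],0)$ and $([C],1)$ are always adjacent.

Indeed, the subgroup of $A_C$ defined by $x_1=x_2$ has rank $h-1$. It is centralized by the orthogonal group of the first coordinate plane. That plane contains a vector of nonsquare norm. Conjugating $A_C$ by the reflection in this vector changes the label.

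**(c)** For $[C]\ne[C']$, the vertices $([C],\lambda)$ and $([C'],\lambda')$ are adjacent if and only if $[C],[C']$ are neighbours and $\lambda+\lambda'=\eta$.

Suppose that representatives $A,A'$ meet in a subgroup $D$ of rank $h-1$. Conjugating both by an element of $O(U)$ preserves $\lambda+\lambda'$, so we may assume $A=A_C$.

Each eigenspace of $D$ has two orthonormal bases, one from each frame. So some $g\in O(U)$ centralizing $D$ carries the standard frame to the frame of $A'$. Thus $A'=gA_{C'}g^{-1}$, for a representative $C'$ of $[C']$ containing the code of $D$. Since $C\neq C'$, these are the two Lagrangians containing that code. In particular, their classes are neighbours and they lie in opposite families.

If two coordinates agreed on $D$, their transposition would fix $D$ and interchange $C$ and $C'$. This contradicts $[C]\ne[C']$. So the eigenspaces of $D$ are lines, $g$ is diagonal, and $A'=A_{C'}$. Hence $\lambda+\lambda'=\eta$.

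Conversely, if $\dim(C\cap C')=h-1$, then $A_C$ and $A_{C'}$ give an edge whose labels sum to $\eta$. Conjugating by an element of spinor norm 1 gives the other such edge. This proves (c).

**Counting triangles.** By (b) and (c), the number of edges lying over a given pair of classes $[C],[C']$, equal or not, is independent of $q$. With (a), this shows that the number of triangles containing a mixed vertex is independent of $q$.

If $\eta=1$, every edge between pure vertices changes the label, so there is no triangle of pure vertices. If $\eta=0$, any three pairwise neighbouring classes give such a triangle. It remains to exhibit three such classes.

### 6.4. Three neighbouring codes

Let $\mathsf e_8$ be the extended Hamming code, and $\mathsf e_7$ the $[7,3]$ simplex code, whose nonzero words have weight 4. Split $2m$ coordinates into consecutive pairs, and let $\mathsf d_{2m}$ consist of the unions of an even number of pairs. Then $\mathsf e_8=\mathsf d_8+\langle(10)^4\rangle$. Put $\mathsf d_{16}^+=\mathsf d_{16}+\langle(10)^8\rangle$.

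Every doubly even code of length 16 lies in a self-dual doubly even code. Up to permutation, the latter is $\mathsf e_8\oplus\mathsf e_8$ or $\mathsf d_{16}^+$ [Pl].

Each word of weight 4 in $\mathsf e_8\oplus\mathsf e_8$ lies in one block, so this code contains no copy of $\mathsf d_{10}$. Each word of weight 4 in $\mathsf d_{16}^+$ is a union of pairs, so this code contains no copy of $\mathsf e_7$, whose support has odd size.

For $n=17$, take
$$C_1=\mathsf e_8\oplus\mathsf e_8\oplus0,\qquad C_2=\mathsf d_{16}^+\oplus0,\qquad C_3=(\mathsf d_{10}\oplus\mathsf e_7)+\langle(10)^5\,1^7\rangle.$$
All three are doubly even of dimension 8. They are pairwise inequivalent: only $C_3$ has full support, and $C_2$ contains $\mathsf d_{10}$ while $C_1$ does not. They are pairwise neighbours, as follows.

- Both $C_1$ and $C_2$ contain the 7-dimensional code $(\mathsf d_8\oplus\mathsf d_8)+\langle(10)^8\rangle$.
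- The words of $C_3$ vanishing at the last coordinate form a 7-dimensional doubly even code of length 16 containing $\mathsf d_{10}$. It must lie in a copy of $\mathsf d_{16}^+$, so $[C_3]$ neighbours $[C_2]$.
- The words of $C_3$ vanishing at the first coordinate form such a code containing $\mathsf e_7$. It must lie in a copy of $\mathsf e_8\oplus\mathsf e_8$, so $[C_3]$ neighbours $[C_1]$.

For $n=17+8s$, add $s$ copies of $\mathsf e_8$ to each code. The classes remain distinct, by the same two tests, and remain pairwise neighbours.

Hence the graph has strictly more triangles when $\eta=0$ than when $\eta=1$. For $q\equiv\pm3\pmod8$ we conclude that
$$H^*B\mathrm{Spin}_n(q)\not\cong H^*B\mathrm{Spin}_n(9)\cong H^*LB\mathrm{Spin}(n).\qquad∎$$
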